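\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\X}{\mathbf{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title{Faces of order and chain polytopes by combinatorial type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B05, 52B20, 06A07}
\keywords{order polytope, chain polytope, product of simplices, $f$-vector}

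\begin{abstract}
We compare the numbers of faces of a given combinatorial type $T$ in the order polytope $\Oc(P)$ and the chain polytope $\Cc(P)$ of a finite poset $P$. Among the types that occur in order polytopes, $\Cc(P)$ always has at least as many such faces as $\Oc(P)$ if and only if $T$ is a product of simplices, and the two numbers always agree if and only if $T$ is a cube. For each remaining type, either number can exceed the other by an arbitrarily large factor. This extends a theorem of Freij-Hollanti, Lundstr\"om and Mori from triangles and squares to all polytopes. We also strengthen the Hibi--Li inequality, recently proved by Fourier: the faces of $\Oc(P)$ inject into those of $\Cc(P)$, preserving dimension and never increasing the number of vertices or the normalized volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every finite poset $P$ has an \emph{order polytope} $\Oc(P)$ and a \emph{chain polytope} $\Cc(P)$, two $0/1$-polytopes with the same dimension and the same Ehrhart polynomial \cite{Ge,Sta}. Let $\X$ be the poset on five elements $a,b<c<d,e$ in which $a,b$ are incomparable and $d,e$ are incomparable. Hibi and Li \cite{HL} showed that the two polytopes are unimodularly equivalent exactly when $P$ is $\X$-free, and conjectured that their face numbers satisfy $f_k(\Oc(P))\le f_k(\Cc(P))$ for all $k$.

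For a polytope $T$, let $f_T(\Pc)$ be the number of faces of $\Pc$ \emph{of type $T$}, that is, combinatorially equivalent to $T$. We write $\Delta_k$ for the $k$-simplex. Freij-Hollanti, Lundstr\"om and Mori settled the case $k=2$ of the conjecture by proving an inequality for each type separately.

\begin{theorem}[{\cite[Theorems 4.1 and 5.11]{FLM}}]\label{thm:FLM}
Let $P$ be a finite poset. If $T$ is a square, then $f_T(\Oc(P))=f_T(\Cc(P))$. If $T$ is a triangle, then $f_T(\Oc(P))\le f_T(\Cc(P))$, and the inequality is strict exactly when $P$ contains $\X$.
\end{theorem}

The conjecture has since been proved in every dimension by Fourier \cite{Fou}. Fourier and Goel \cite{Goel} independently showed that the inequality is strict for $2\le k<|P|$ when $P$ contains $\X$, and Goel found the sharp lower bound for the difference. These theorems count faces by dimension alone.

Less is known about individual types. The numbers of vertices agree \cite{Sta}, and so do the numbers of edges \cite{HLSS}; Lee \cite{Lee} refined the latter equality according to edge directions. Mori identified the simplex faces of both polytopes with the cliques of their graphs \cite{M1}, and had obtained the inequality for triangles for maximal ranked posets \cite{M2}. For simplices of arbitrary dimension, Freij-Hollanti and Lundstr\"om \cite{FL} proved the inequality for the posets generated from $\X$-free ones by disjoint unions and ordinal sums. The inequality cannot hold for all types, since $\Oc(\X)$ has eight square pyramids among its faces and $\Cc(\X)$ has only six.

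We determine exactly the types for which it holds. Since the faces of an order polytope are again order polytopes, only order polytopes $T$ need to be considered. Our results are the following.
\begin{itemize}
\item If $T$ is a product of simplices, then $f_T(\Oc(P))\le f_T(\Cc(P))$ for every poset $P$. If $T$ is a cube, then equality holds for every $P$ (Theorem~\ref{thm:injection}).
\item For every other order polytope $T$ the inequality fails, by an arbitrarily large factor. The reverse inequality fails by an arbitrarily large factor for every order polytope $T$ except the cubes (Theorem~\ref{thm:failure}).
\item For all $k$ and $v$, the polytope $\Cc(P)$ has at least as many $k$-faces with at most $v$ vertices as $\Oc(P)$. The same holds with normalized volume in place of the number of vertices (Corollary~\ref{cor:size}).
\item For a product of simplices $T$, the difference $f_T(\Cc(P))-f_T(\Oc(P))$ is given by a cancellation-free sum and is monotone under taking subposets (Proposition~\ref{prop:gap}). For an infinite family of types, including tetrahedra and triangular prisms, equality is characterized by one forbidden subposet (Theorem~\ref{thm:equality}).
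\end{itemize}
Theorem~\ref{thm:FLM} is the two-dimensional case of the first and last statements. The third contains the Hibi--Li inequality (for large $v$) and the inequality for $k$-simplices (for $v=k+1$).

Like Fourier, we move from $\Oc(P)$ to $\Cc(P)$ one coordinate at a time, through the chain-order polytopes of \cite{FF,FFLP}. The description of two consecutive polytopes over a common base, and the resulting list of their faces, are taken from \cite[Sections 3 and 4]{Fou}, where the chain coordinates form an order ideal. We rederive them without that restriction. The additional ingredients are Lemmas~\ref{lem:meet} and~\ref{lem:nonsimple}, which control the size and type of the faces that change in one step, and the construction of Section~\ref{sec:nonsimple}.

Section~\ref{sec:defs} fixes notation and states the results that we quote, and Section~\ref{sec:prelim} contains three auxiliary lemmas. In Section~\ref{sec:simple} we construct an injection between the two sets of faces, and use it to obtain the inequalities and their equality cases. In Section~\ref{sec:nonsimple} we construct the posets that rule out all other types. The classification is stated as Theorem~\ref{thm:main}.

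\section{The polytopes and notation}\label{sec:defs}

\subsection{Posets and polytopes}
All posets are finite, and subposets carry the induced order. A poset is \emph{$Q$-free} if none of its subposets is isomorphic to $Q$. We write $p\parallel q$ if $p$ and $q$ are incomparable, $P+Q$ for a disjoint union, and $\mathbf n$ for the chain with $n$ elements. Adjoining a least element $\hat0$ and a greatest element $\hat1$ to $P$ gives the poset $\hat P$. We let $E(P)$ be the set of pairs $(u,v)$ such that $v$ covers $u$ in $\hat P$.

Faces are non-empty, and a polytope is a face of itself. The relative interior of $F$ is denoted $F^\circ$. We use two standard facts throughout. Two points of a polytope lie in the relative interior of the same face if and only if the same defining inequalities are tight at both. An affine function that is non-negative on $F$ and vanishes at a point of $F^\circ$ vanishes on $F$.

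\begin{theorem}[Kaibel--Wolff \cite{KW}]\label{thm:KW}
Every simple $0/1$-polytope is affinely isomorphic to a product of simplices.
\end{theorem}

The $h^*$-polynomial of a lattice polytope $F\subseteq\RR^n$ is defined by
\[
1+\sum_{j\ge1}|jF\cap\mathbb Z^n|\,z^j=\frac{h^*_F(z)}{(1-z)^{\dim F+1}}.
\]
The value $h^*_F(1)$ is the normalized volume of $F$. If $F$ is a $0/1$-polytope, the coefficient of $z$ is $f_0(F)-\dim F-1$. Inequalities between polynomials are meant coefficientwise.

\begin{theorem}[Stanley \cite{Sta2}]\label{thm:mono}
If $F\subseteq F'$ are lattice polytopes, then $h^*_F\le h^*_{F'}$.
\end{theorem}

\subsection{Chain-order polytopes}
For $x\in\RR^P$ we set $x_{\hat0}=0$ and $x_{\hat1}=1$. Given $S\subseteq P$, the \emph{chain-order polytope} $\Kc_S(P)\subseteq\RR^P$ of \cite{FF,FFLP} is defined by the inequalities $x_p\ge0$ for $p\in S$ and
\begin{equation}\label{eq:def}
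x_u+x_{p_1}+\dots+x_{p_r}\le x_v
\end{equation}
for all chains $u<p_1<\dots<p_r<v$ in $\hat P$ with $r\ge0$, $p_i\in S$ and $u,v\notin S$. The extreme cases are $\Oc(P)=\Kc_\emptyset(P)$ and $\Cc(P)=\Kc_P(P)$.

By \cite{Sta}, $\Oc(P)$ is a $0/1$-polytope of dimension $|P|$, its facets are given by $x_u=x_v$ for $(u,v)\in E(P)$, and each of its faces is affinely isomorphic to an order polytope. We also have $\Oc(P+Q)=\Oc(P)\times\Oc(Q)$ and $\Oc(\mathbf n)\cong\Delta_n$. Replacing $x_p$ by $1-x_p$ for all $p\notin S$ maps $\Kc_S(P)$ onto $\Kc_S(P^{\mathrm{op}})$, where $P^{\mathrm{op}}$ is the opposite poset. We refer to this map as \emph{duality}.

We include a proof of the following known fact.

\begin{lemma}\label{lem:01}
$\Kc_S(P)$ is a $0/1$-polytope.
\end{lemma}

\begin{proof}
Replace each $p\in S$ by a chain $p^-<p^+$ to get a poset $P^S$. Send $\xi\in\Oc(P^S)$ to the point $x$ with $x_p=\xi_{p^+}-\xi_{p^-}$ for $p\in S$ and $x_p=\xi_p$ otherwise. This linear map takes vertices to $0/1$-vectors, and its image satisfies \eqref{eq:def} by telescoping. Conversely, let $x\in\Kc_S(P)$. For $p\in S$, let $\xi_{p^-}$ be the maximum of $x_u+x_{p_1}+\dots+x_{p_r}$ over chains $u<p_1<\dots<p_r<p$ with $u\notin S$ and $p_i\in S$, and put $\xi_{p^+}=\xi_{p^-}+x_p$. For $p\notin S$ put $\xi_p=x_p$. Then $\xi\in\Oc(P^S)$ by \eqref{eq:def}, and $\xi$ is sent to $x$.
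\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric lemmas}
Call an affine function on a polytope \emph{binary} if its value at every vertex is $0$ or $1$. A binary function is non-constant if and only if it takes a value strictly between $0$ and $1$, and in that case it does so on the whole relative interior.

\begin{lemma}\label{lem:factor}
A non-constant binary function on a product of simplices depends on exactly one factor. If two such functions depend on different factors, then together they take all four values in $\{0,1\}^2$.
\end{lemma}

\begin{proof}
An affine function on a product is a sum of affine functions on the factors. If two summands are non-constant, the sum takes at least three values at the vertices. The second claim follows from the first.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\pi\colon\Pc\to\Qc$ be a surjective affine map of polytopes, and let $H$ be a face of $\Pc$. Suppose that $\pi^{-1}(\pi(w))=\{w\}$ for some $w\in H^\circ$. Then $\pi$ maps $H$ isomorphically onto a face $F$ of $\Qc$, and $H=\pi^{-1}(F)$.
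\end{lemma}

\begin{proof}
Let $F$ be the face with $\pi(w)\in F^\circ$. Then $\pi^{-1}(F)$ is a face of $\Pc$, and its relative interior is mapped onto $F^\circ$. That relative interior must therefore contain $w$, so $\pi^{-1}(F)=H$. If $\pi$ were not injective on $H$, the fibre through $w$ would contain a segment.
\end{proof}

\subsection{A combinatorial lemma}
The next lemma is needed only in Section~\ref{sec:nonsimple}. It says that, for a suitable choice of poset, identifying two elements and then inserting a new one cannot restore the original polytope.

\begin{lemma}\label{lem:fold}
Let $T$ be an order polytope that is not simple. There are a poset $Q$ with $\Oc(Q)$ of type $T$, and an element $b\in Q$ with two distinct upper covers $d,e\in Q$, such that none of the polytopes
\[
\Fc_{uv}=\{(x,s)\in\Oc(Q)\times\RR : x_d=x_e,\ x_u\le s\le x_v\},\qquad (u,v)\in E(Q),
\]
has type $T$.
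\end{lemma}

\begin{proof}
A \emph{bigon} of a poset $Q$ is a pair of distinct saturated chains in $\hat Q$ that have the same two endpoints and no other common element, the endpoints not being both in $\{\hat0,\hat1\}$. Its \emph{length} is the total number of cover relations in the two chains.

If $\Oc(Q)$ has type $T$, then $Q$ is not a disjoint union of chains. Hence some element of $Q$ has two upper covers or two lower covers. Following two saturated chains from this element until they first meet produces a bigon.

Among all bigons of all posets whose order polytope has type $T$, choose one of least length $\gamma$, in a poset $Q$. By duality we may assume that its lower endpoint $b$ is not $\hat0$. Let $w$ be its upper endpoint. Then $w$ does not cover $b$, so the second elements $d,e$ of the two chains are distinct from $w$ and from each other. They lie in $Q$ and cover $b$, so $d\parallel e$.

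Let $\nu=|E(Q)|$, which is the number of facets of $T$. In the directed Hasse diagram of $\hat Q$, identify $d$ and $e$ to a single vertex $g$ and merge parallel arcs. The resulting digraph $\Gamma$ is acyclic because $d\parallel e$. It has at most $\nu-1$ arcs, since $(b,d)$ and $(b,e)$ are merged. Given $(u,v)\in E(Q)$, subdivide its image in $\Gamma$ by a new vertex. We obtain an acyclic digraph $\Gamma'$ with at most $\nu$ arcs. Its transitive closure is $\hat Q'$ for some poset $Q'$, and $\Fc_{uv}\cong\Oc(Q')$.

Suppose that $\Oc(Q')$ has type $T$. Then $\hat Q'$ has $\nu$ cover relations, each of which is an arc of $\Gamma'$. So $\Gamma'$ is the Hasse diagram of $\hat Q'$, and no arcs other than $(b,d)$ and $(b,e)$ were merged. The two chains therefore give distinct paths from $g$ to $w$ in $\Gamma$, with no other common vertex and of total length $\gamma-2$. In $\Gamma'$ these paths form a bigon of $Q'$ of length at most $\gamma-1$, a contradiction.
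\end{proof}

\section{Simple faces}\label{sec:simple}

The inequalities of this paper all come from the following theorem.

\begin{theorem}\label{thm:injection}
For every poset $P$ there is an injection $\Phi$ from the faces of $\Oc(P)$ to the faces of $\Cc(P)$ such that
\begin{enumerate}[(a)]
\item $\dim\Phi(F)=\dim F$ and $h^*_{\Phi(F)}\le h^*_F$ for every face $F$;
\item $\Phi(F)$ is unimodularly equivalent to $F$ whenever $F$ is simple;
\item every cube face of $\Cc(P)$ is the image of a cube face of $\Oc(P)$.
\end{enumerate}
In particular, $f_T(\Oc(P))\le f_T(\Cc(P))$ for every product of simplices $T$, and equality holds if $T$ is a cube.
\end{theorem}

\subsection{Faces over a common base}
We study the effect of adding one element to $S$.

\begin{setup}\label{setup:step}
Let $S\subseteq P$ and $c\in P\setminus S$. Put
\[
\Bc=\Kc_S(P\setminus\{c\}),\qquad \Kc=\Kc_S(P),\qquad \Kc'=\Kc_{S\cup\{c\}}(P).
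\]
Define two sets of affine functions on $\Bc$ by
\begin{align*}
\Lambda&=\{x_u+x_{p_1}+\dots+x_{p_r} : u<p_1<\dots<p_r<c\},\\
M&=\{x_{p_1}+\dots+x_{p_r}+1-x_v : c<p_1<\dots<p_r<v\},
\end{align*}
where $r\ge0$, $p_i\in S$ and $u,v\in\hat P\setminus S$. Let $\alpha$ and $\beta$ be the pointwise maxima of $\Lambda$ and $M$.
\end{setup}

By \eqref{eq:def}, all $\lambda\in\Lambda$ and $\mu\in M$ satisfy
\begin{equation}\label{eq:basic}
\lambda\ge0,\qquad \mu\ge0,\qquad \lambda+\mu\le1\qquad\text{on }\Bc.
\end{equation}
As they have integer coefficients, $\lambda$, $\mu$ and $1-\lambda-\mu$ are binary on every $0/1$-polytope contained in $\Bc$. Writing $t=x_c$ and collecting the inequalities that involve $t$, we get
\begin{equation}\label{eq:fibres}
\begin{aligned}
\Kc&=\{(x,t) : x\in\Bc,\ \alpha(x)\le t\le1-\beta(x)\},\\
\Kc'&=\{(x,t) : x\in\Bc,\ 0\le t\le1-\alpha(x)-\beta(x)\}.
\end{aligned}
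\end{equation}

A face $F$ of $\Kc$ or $\Kc'$ \emph{lies over} a face $G$ of $\Bc$ if $F^\circ$ projects into $G^\circ$. Each $F$ lies over exactly one $G$. The full preimages of $G$ in $\Kc$ and $\Kc'$ are faces, denoted $\Kc_G$ and $\Kc'_G$. We call $G$ \emph{bent} if neither $\alpha$ nor $\beta$ is affine on $G$.

\begin{lemma}\label{lem:flat}
If $G$ is not bent, then a unimodular map that fixes $x$ takes $\Kc_G$ onto $\Kc'_G$. It induces a bijection between the faces of $\Kc$ and of $\Kc'$ lying over $G$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is affine on $G$, and let $\lambda\in\Lambda$ attain $\alpha$ at a point of $G^\circ$. Then $\alpha=\lambda$ on $G$, and we use $(x,t)\mapsto(x,t-\lambda(x))$. Otherwise $\beta$ is affine on $G$ and agrees there with some $\mu\in M$, and we use $(x,t)\mapsto(x,1-\mu(x)-t)$.
\end{proof}

For the rest of this subsection let $G$ be bent. Then
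\begin{equation}\label{eq:strict}
\alpha>0,\qquad\beta>0,\qquad\alpha+\beta<1\qquad\text{on }G^\circ.
\end{equation}
Indeed, if $\alpha$ vanishes at a point of $G^\circ$, then every $\lambda\in\Lambda$ vanishes on $G$, and $\alpha$ is affine on $G$. The same argument applies to $\beta$. If $\alpha+\beta=1$ at a point of $G^\circ$, then $\lambda+\mu=1$ on $G$ for some $\lambda$ and $\mu$, and \eqref{eq:basic} forces $\alpha=\lambda$ on $G$.

\begin{definition}
Partition $G^\circ$ according to the set of $\lambda\in\Lambda$ that attain $\alpha$. The parts are relatively open convex sets, and their closures are the \emph{lower cells} of $G$. The \emph{upper cells} are defined in the same way from $M$ and $\beta$. A cell is \emph{full} if it has the dimension of $G$.
\end{definition}

The full lower cells cover $G$, and $\alpha$ is affine on each of them. Hence there are at least two full lower cells, and likewise at least two full upper cells.

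\begin{lemma}\label{lem:meet}
Every lower cell $\sigma$ and every upper cell $\tau$ of $G$ satisfy $\sigma^\circ\cap\tau^\circ\ne\emptyset$. Consequently $\dim(\sigma\cap\tau)=\dim\sigma$ if $\tau$ is full, and $\dim(\sigma\cap\tau)=\dim\tau$ if $\sigma$ is full.
\end{lemma}

\begin{proof}
Split the vertices of $G$ into the set $V_1$ where $\alpha=1$ and the set $V_0$ where $\alpha=0$. By \eqref{eq:basic}, every $\lambda\in\Lambda$ vanishes on $V_0$ and every $\mu\in M$ vanishes on $V_1$. Take $x\in\sigma^\circ$ and $x'\in\tau^\circ$. As both lie in $G^\circ$, they are convex combinations $x=\sum_v s_vv$ and $x'=\sum_v s'_vv$ of all vertices of $G$ with positive coefficients. Put
\[
x''=\frac1\theta\Big(\sum_{v\in V_1}s_vv+\sum_{v\in V_0}s'_vv\Big),\qquad
\theta=\sum_{v\in V_1}s_v+\sum_{v\in V_0}s'_v.
\]
Then $x''\in G^\circ$, and we have $\lambda(x'')=\lambda(x)/\theta$ and $\mu(x'')=\mu(x')/\theta$ for all $\lambda$ and $\mu$. So the same functions attain $\alpha$ at $x''$ and at $x$, and the same functions attain $\beta$ at $x''$ and at $x'$. Thus $x''\in\sigma^\circ\cap\tau^\circ$. The last claim holds because the relative interior of a full cell is open in the affine hull of $G$.
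\end{proof}

Let $[\sigma]$ be the graph of $\alpha$ over a lower cell $\sigma$, let $[\tau]$ be the graph of $1-\beta$ over an upper cell $\tau$, and let $[\sigma,\tau]$ be the graph of $1-\alpha-\beta$ over $\sigma\cap\tau$.

\begin{lemma}\label{lem:list}
The faces of $\Kc$ lying over $G$ are $\Kc_G$ and the graphs $[\sigma]$ and $[\tau]$. The faces of $\Kc'$ lying over $G$ are $\Kc'_G$, $G\times\{0\}$ and the graphs $[\sigma,\tau]$. Neither list has repetitions.
\end{lemma}

\begin{proof}
Let $x\in G^\circ$. By \eqref{eq:strict}, both fibres over $x$ in \eqref{eq:fibres} have positive length. In $\Kc$, the inequalities involving $t$ are $\lambda\le t$ and $t\le1-\mu$. None is tight in the interior of the fibre. Those tight at the lower end record the lower cell whose relative interior contains $x$, and those tight at the upper end record the upper cell. In $\Kc'$, the inequalities are $t\ge0$ and $t+\lambda+\mu\le1$, and those tight at the upper end record both cells. All pairs of cells occur by Lemma~\ref{lem:meet}.
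\end{proof}

Each of these graphs is the graph of an affine function with integer coefficients, so it is affinely isomorphic to its projection and has the same $h^*$-polynomial. By Lemma~\ref{lem:01}, the projections $\sigma$, $\tau$ and $\sigma\cap\tau$ are $0/1$-polytopes.

\begin{lemma}\label{lem:nonsimple}
Let $G$ be bent.
\begin{enumerate}[(a)]
\item No face of $\Kc$ lying over $G$ is simple. Neither are $\Kc'_G$ and $G\times\{0\}$.
\item If $[\sigma,\tau]$ is a product of simplices, then the coordinate $t$ is non-constant on it and depends on a factor of dimension at least $2$. In particular, $[\sigma,\tau]$ is never a cube.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho$ be either $G$ or a lower cell, and let $\tau,\tau'$ be distinct full upper cells. By Lemma~\ref{lem:meet}, the $0/1$-polytope $\rho\cap\tau$ has the same dimension as $\rho$. It is not all of $\rho$, because $\rho$ meets the relative interior of $\tau'$, which is disjoint from $\tau$.

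Suppose that $\rho$ is simple, and hence a product of simplices by Theorem~\ref{thm:KW}. Choose $\lambda\in\Lambda$ attaining $\alpha$ at a point of $\rho^\circ$. By \eqref{eq:strict}, $\lambda$ is non-constant on $\rho$. Write $\rho=\Delta\times\Pi$, where $\Delta$ is the factor on which $\lambda$ depends. Since $\lambda+\mu\le1$, Lemma~\ref{lem:factor} shows that every $\mu\in M$ is a function of $\Delta$ alone.

The cell $\tau$ is cut out of $G$ by inequalities between members of $M$. Therefore $\rho\cap\tau=D\times\Pi$ for a polytope $D\subseteq\Delta$ with $\dim D=\dim\Delta$. The vertices of $\rho\cap\tau$ are $0/1$-vectors in $\rho$, so they are vertices of $\rho$. Hence every vertex of $D$ is a vertex of the simplex $\Delta$, which forces $D=\Delta$. This contradicts $\rho\cap\tau\ne\rho$.

Thus $G$ and its lower cells are not simple, and by symmetry neither are its upper cells. Finally, $\Kc_G$ has the non-simple faces $[\sigma]$, and $\Kc'_G$ has the non-simple face $G\times\{0\}$.

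(b) On $\sigma\cap\tau$ we have $\alpha=\lambda$ and $\beta=\mu$ for some $\lambda\in\Lambda$ and $\mu\in M$. By \eqref{eq:strict}, the binary functions $\lambda$, $\mu$ and $t=1-\lambda-\mu$ are non-constant. By Lemma~\ref{lem:factor} they depend on the same factor. Each of them equals $1$ at some vertex of that factor, and these three vertices are distinct because the functions sum to $1$.
\end{proof}

\subsection{Construction of the injection}

\begin{proof}[Proof of Theorem~\ref{thm:injection}]
Properties (a)--(c) are preserved under composition. Since we can pass from $S=\emptyset$ to $S=P$ one element at a time, it suffices to construct such an injection from the faces of $\Kc$ to the faces of $\Kc'$ in Setup~\ref{setup:step}. We do so separately over each face $G$ of $\Bc$.

If $G$ is not bent, we use the bijection of Lemma~\ref{lem:flat}. By Lemma~\ref{lem:nonsimple}, all simple faces of $\Kc$ and all cube faces of $\Kc'$ lie over such faces $G$. This gives (b) and (c).

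Now let $G$ be bent. We send $\Kc_G$ to $\Kc'_G$. Both have dimension $\dim G+1$. Over each lattice point of a dilate $jG$, the fibres of $j\Kc_G$ and $j\Kc'_G$ are segments of equal length with integer endpoints. So the two faces have the same $h^*$-polynomial.

Next choose distinct full lower cells $\sigma_1,\sigma_2$ and distinct full upper cells $\tau_1,\tau_2$, and set
\begin{align*}
[\sigma]&\mapsto[\sigma,\tau_1]\quad(\sigma\ne\sigma_2),& [\sigma_2]&\mapsto[\sigma_2,\tau_2],\\
[\tau]&\mapsto[\sigma_2,\tau]\quad(\tau\ne\tau_2),& [\tau_2]&\mapsto[\sigma_1,\tau_2].
\end{align*}
The pairs of cells on the right are all different, so by Lemma~\ref{lem:list} the map is injective. Each cell has been replaced by its intersection with a full cell of the other kind. This preserves the dimension by Lemma~\ref{lem:meet}, and does not increase the $h^*$-polynomial by Theorem~\ref{thm:mono}. Thus (a) holds.
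\end{proof}

Comparing the linear coefficients and the values at $1$ of the $h^*$-polynomials gives the following.

\begin{corollary}\label{cor:size}
For every poset $P$ and all integers $k$ and $v$, the number of $k$-faces with at most $v$ vertices is at least as large in $\Cc(P)$ as in $\Oc(P)$. The same holds for the number of $k$-faces of normalized volume at most $v$.
\end{corollary}

\subsection{Equality cases}
Write $\delta_T(P)=f_T(\Cc(P))-f_T(\Oc(P))$. In Setup~\ref{setup:step}, let $g_T(P,S,c)$ be the number of triples $(G,\sigma,\tau)$ in which $G$ is a bent face of $\Bc$, $\sigma$ is a lower cell of $G$, $\tau$ is an upper cell of $G$, and $\sigma\cap\tau$ has type $T$.

\begin{proposition}\label{prop:gap}
Let $T$ be a product of simplices. For any ordering $c_1,\dots,c_n$ of the elements of $P$,
\[
\delta_T(P)=\sum_{i=1}^n g_T\big(P,\{c_1,\dots,c_{i-1}\},c_i\big).
\]
Moreover, $\delta_T(P')\le\delta_T(P)$ for every subposet $P'$ of $P$.
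\end{proposition}

\begin{proof}
Lemmas~\ref{lem:flat}, \ref{lem:list} and \ref{lem:nonsimple}(a) give $f_T(\Kc')-f_T(\Kc)=g_T(P,S,c)$, and the formula follows by summation.

For the second claim, list the elements of $P\setminus P'$ first. Let $S\supseteq P\setminus P'$ and $c\in P'\setminus S$. Setting the coordinates in $P\setminus P'$ to zero defines a face of $\Bc$. This face is the base polytope for $(P',S\cap P',c)$, and on it $\Lambda$ and $M$ restrict to the corresponding sets of functions. Hence $g_T(P',S\cap P',c)\le g_T(P,S,c)$.
\end{proof}

For $r\ge1$ and $s\ge0$, let $\X_{r,s}$ be the disjoint union of $\X$, of $r-1$ copies of $\mathbf2$, and of $s$ copies of $\mathbf1$.

\begin{theorem}\label{thm:equality}
Let $P$ be a poset.
\begin{enumerate}[(a)]
\item Let $T$ be a product of $r\ge1$ simplices of dimension at least $2$ and of $s$ segments. If $P$ is $\X_{r,s}$-free, then $\delta_T(P)=0$.
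\item If $T=\Delta_j\times(\Delta_2)^{r-1}\times(\Delta_1)^s$ with $2\le j\le4$, then $\delta_T(P)=0$ if and only if $P$ is $\X_{r,s}$-free.
\item If the middle element of a copy of $\X$ in $P$ lies in a chain with $h$ elements, then $\delta_{\Delta_k}(P)>0$ for $2\le k\le h+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $\delta_T(P)>0$. By Proposition~\ref{prop:gap}, for some $S$ and $c$ there is a face $F=[\sigma,\tau]$ of $\Kc'$ of type $T$, lying over a bent face $G$. By Theorem~\ref{thm:KW}, $F$ is a product of simplices. Let $P_i$ be the set of $p\in P$ such that $x_p$ is non-constant on $F$ and depends on the $i$th factor. The projection of $F$ to $\RR^{P_i}$ is isomorphic to that factor, so $P_i\ne\emptyset$.

If $p<q$, then one of $x_p\le x_q$ and $x_p+x_q\le1$ is valid on $\Kc'$. By Lemma~\ref{lem:factor}, elements of different sets $P_i$ are therefore incomparable.

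Suppose that $P_i$ is an antichain, and let $p\in P_i$. The variables of each defining inequality are indexed by a chain. So an inequality involving $x_p$ involves no other coordinate that varies on $F$. It is not tight on all of $F$, and it holds both for $x_p=0$ and for $x_p=1$. Hence $x_p$ can be changed freely within $[0,1]$ without leaving $F$. The $i$th factor is then $[0,1]^{P_i}$, and being a simplex it is a segment. Thus $P_i$ contains a copy of $\mathbf2$ whenever the $i$th factor has dimension at least $2$.

By Lemma~\ref{lem:nonsimple}(b), we may assume that $c\in P_1$ and that the first factor has dimension at least $2$. It remains to find a copy of $\X$ in $P_1$. Let $D$ be the set of $p<c$ for which $x_p$ is non-constant on $G$. These coordinates lie strictly between $0$ and $1$ on $G^\circ$, so they are non-constant on $F$, and $D\subseteq P_1$. Any other $p<c$ has $x_p=0$ on $G$, because $x_p\le\alpha<1$ on $G^\circ$.

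Suppose that $D$ is a chain. Let $u$ be the largest element of $(D\setminus S)\cup\{\hat0\}$, and put
\[
\lambda^*=x_u+\sum_{p\in D,\ p>u}x_p\in\Lambda.
\]
Given $\lambda\in\Lambda$, discard its terms that vanish on $G$. The remaining terms with index at most $u$ sum to at most $x_u$ by \eqref{eq:def}, and the others occur in $\lambda^*$. So $\alpha=\lambda^*$ on $G$, although $G$ is bent. Hence $P_1$ contains two incomparable elements below $c$. By duality, which exchanges $\Lambda$ and $M$, it also contains two incomparable elements above $c$. Therefore $P$ contains $\X_{r,s}$.

(b) By (a) and Proposition~\ref{prop:gap}, it suffices to show that $g_T(P,\emptyset,c)>0$ when $P=\X_{r,s}$ and $c$ is the middle element of $\X$. Here
\[
\Bc=\Oc(\X\setminus\{c\})\times(\Delta_2)^{r-1}\times(\Delta_1)^s,\qquad
\alpha=\max(x_a,x_b),\qquad 1-\beta=\min(x_d,x_e),
\]
so $\Bc$ is bent. Take the lower cell $x_a\le x_b$ or $x_a=x_b$, and the upper cell $x_d\le x_e$ or $x_d=x_e$. In their intersection the first factor of $\Bc$ is replaced by $\Delta_2$, $\Delta_3$ or $\Delta_4$, and all three occur.

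(c) By (b) we may assume $k\ge4$. Let $c$ be the middle element, and let $C$ be a maximal chain through $c$ with at least $h$ elements. The elements below $c$ do not form a chain, so some $a<c$ lies outside $C$. By maximality, $a\parallel b$ for some $b\in C$, and then $b<c$. Dually, there are $e\notin C$ and $d\in C$, both above $c$, with $d\parallel e$. Shrink $C$ to $k-1$ elements, keeping $b$, $c$ and $d$. By Proposition~\ref{prop:gap} we may assume that $P=C\cup\{a,e\}$.

Take $S=P\setminus\{c\}$, so that $\dim\Bc=k$. Let $A$ and $A'$ be the sets of elements of $C$ incomparable to $a$ and to $e$ respectively, and write $x(Y)=\sum_{p\in Y}x_p$. Up to adding linear functions, $\alpha$ is $\max(x_a,x(A))$ and $\beta$ is $\max(x_e,x(A'))$. So $\Bc$ is bent, and it has full cells $\sigma$ and $\tau$ given by $x_a\ge x(A)$ and $x_e\ge x(A')$. The $k$-dimensional polytope $\sigma\cap\tau$ is defined by these two inequalities, the $k-2$ inequalities $x_p\ge0$ for $p\in C\setminus\{c\}$, and the inequality $\alpha+\beta\le1$, which is linear there. Having at most $k+1$ facets, it is a $k$-simplex.
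\end{proof}

\section{Non-simple faces}\label{sec:nonsimple}

We now show that the types in Theorem~\ref{thm:injection} are the only possible ones.

\begin{theorem}\label{thm:failure}
Let $T$ be an order polytope and let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item If $T$ is not simple, then $f_T(\Cc(P))<\varepsilon f_T(\Oc(P))$ for some poset $P$.
\item If $T$ is not a cube, then $f_T(\Oc(P))<\varepsilon f_T(\Cc(P))$ for some poset $P$.
\end{enumerate}
\end{theorem}

A face that is lost over one bent face may be compensated by faces gained elsewhere. To prevent this, we construct posets in which the faces lying over a single bent face are repeated so often that all others are negligible.

\subsection{A family of posets}

\begin{setup}\label{setup:R}
Let $R$ be a poset with elements $a,b<d,e$ such that $a\parallel b$ and $d\parallel e$. Let $R_c$ be the poset generated by $R$ and a new element $c$ with $a,b<c<d,e$. Apply Setup~\ref{setup:step} to $R_c$ with $S=\emptyset$. Then
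\[
\Bc=\Oc(R),\qquad\alpha=\max(x_a,x_b),\qquad1-\beta=\min(x_d,x_e).
\]
The polytope $\Bc$ is bent. Its lower cells are given by $x_a\le x_b$, by $x_a\ge x_b$ and by $x_a=x_b$. Its upper cells are given by $x_d\le x_e$, by $x_d\ge x_e$ and by $x_d=x_e$.

For $m\ge2$ and each $(u,v)\in E(R)$, take a set $Z_{uv}$ of $m$ new elements. Let $Z$ be the disjoint union of these sets, and put $N=|Z|=m|E(R)|$. Give $R_c\cup Z$ the order generated by that of $R_c$ and the relations $u<z<v$ for $z\in Z_{uv}$. Finally, delete $R$, and let $P_m$ be the remaining subposet $\{c\}\cup Z$.
\end{setup}

For $\Lc\in\{\Kc,\Kc'\}$, define
\[
\Lc_m=\{(x,t,y)\in\Lc\times\RR^Z : 0\le y_z\le x_v-x_u\text{ for all }z\in Z_{uv}\text{ and }(u,v)\in E(R)\}.
\]
By looking at tight inequalities, we see that a face of $\Lc_m$ is specified by the following data, which can be chosen freely. First, there is a face $H$ of $\Lc$, called its \emph{base}. Second, whenever $x_u<x_v$ on $H^\circ$, each $z\in Z_{uv}$ is \emph{low} ($y_z=0$), \emph{high} ($y_z=x_v-x_u$) or \emph{free}. The dimension of the face is $\dim H$ plus the number of free elements.

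Call the face \emph{rigid} if its base lies over $\Bc$ itself and every $Z_{uv}$ contains both a low and a high element. Let $r_T(\Lc_m)$ be the number of rigid faces of type $T$. A face without free elements is isomorphic to its base. So if some face of $\Lc$ of type $T$ lies over $\Bc$, then
\begin{equation}\label{eq:many}
r_T(\Lc_m)\ge(2^m-2)^{|E(R)|}=(1-o(1))\,2^N.
\end{equation}
Here and below, $R$ and $T$ are fixed and $m\to\infty$.

\begin{proposition}\label{prop:count}
In Setup~\ref{setup:R}, for every polytope $T$,
\[
f_T(\Oc(P_m))=r_T(\Kc_m)+o(2^N)\qquad\text{and}\qquad f_T(\Cc(P_m))=r_T(\Kc'_m)+o(2^N).
\]
\end{proposition}

\begin{proof}
\textbf{Two projections.} Define $\pi\colon\Kc_m\to\Oc(P_m)$ by $\pi(x,t,y)=\xi$, where $\xi_c=t$ and $\xi_z=x_u+y_z$ for $z\in Z_{uv}$. In the coordinates $(x,\xi)$, the polytope $\Kc_m$ is $\Oc(R_c\cup Z)$, and $\pi$ forgets the coordinates in $R$. The map is onto: a point of $\Oc(P_m)$ is extended by giving each $r\in R$ the largest value taken below $r$.

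Define $\pi'\colon\Kc'_m\to\Cc(P_m)$ by $\pi'(x,t,y)=\eta$, where $\eta_c=t$ and $\eta_z=y_z$. For $p\in P_m$ and $r,r'\in\hat R$ we have
\begin{equation}\label{eq:between}
\eta_p\le x_{r'}-x_r\qquad\text{whenever }r<p<r'.
\end{equation}
Between any two comparable elements of $P_m$ there is an element of $R$. Hence the sum of $\eta$ over a chain of $P_m$ is at most $1$ by telescoping, and $\eta\in\Cc(P_m)$. Conversely, given $\eta\in\Cc(P_m)$ and $r\in R$, let $x_r$ be the largest sum of $\eta$ over a chain of $P_m$ below $r$. Then $x\in\Oc(R)$ and \eqref{eq:between} holds, so $\pi'$ is onto.

For both maps, a point is determined by its image together with $x$. The fibres therefore have dimension at most $|R|$.

\medskip
\textbf{Rigid faces.} Let $(x,t,y)$ lie in the relative interior of a rigid face, and let $(x',t',y')$ have the same image. We claim that $x'=x$.

For $\pi$, take $r\in R$ and pairs $(u,r),(r,v)\in E(R)$. Choose a high element $z\in Z_{ur}$ and a low element $z'\in Z_{rv}$. Then
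\[
x_r=\xi_z\le x'_r\le\xi_{z'}=x_r.
\]
For $\pi'$, a high element of $Z_{uv}$ shows that $x'_v-x'_u\ge x_v-x_u$ for every $(u,v)\in E(R)$. Both sides sum to $1$ along any maximal chain of $\hat R$. So equality holds throughout, and $x'=x$.

By Lemma~\ref{lem:lift}, each rigid face is mapped isomorphically onto a face of the target, and is the full preimage of that face. In particular, different rigid faces have different images.

\medskip
\textbf{The remaining faces.} Let $F$ be a face of the target that has type $T$ and is not the image of a rigid face. Its preimage is a non-rigid face of dimension at most $\ell=\dim T+|R|$, and this preimage determines $F$. We bound the number of such non-rigid faces.

There are $O(1)$ choices for the base and at most $(N+1)^\ell$ choices for the set of free elements. For some $(u,v)\in E(R)$, either $x_u=x_v$ on the base, or $Z_{uv}$ has no low element, or it has no high element. So there are at most $2|E(R)|\,2^{N-m}$ ways to declare the other elements low or high. The total is $O(m^\ell2^{N-m})=o(2^N)$.
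\end{proof}

\subsection{Failure of the inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Let $k=\dim T$.

(a) Take $Q$ and $b,d,e$ from Lemma~\ref{lem:fold}, and let $b'$ be a lower cover of $b$ in $\hat Q$. Let $R$ be the poset generated by $Q$ and a new element $a$ with $b'<a<d,e$. Then $Q$ is a subposet of $R$, we have $a\parallel b$, and
\begin{gather*}
E(R)\subseteq E(Q)\cup\{(b',a),(a,d),(a,e)\},\\
\Bc=\{(x,x_a) : x\in\Oc(Q),\ x_{b'}\le x_a\le\min(x_d,x_e)\}.
\end{gather*}
The lower cell $x_a=x_b$ is isomorphic to $\Oc(Q)$. By Lemma~\ref{lem:list}, \eqref{eq:many} and Proposition~\ref{prop:count},
\[
f_T(\Oc(P_m))\ge(1-o(1))\,2^N.
\]
It now suffices to show that $r_T(\Kc'_m)=0$, for then $f_T(\Cc(P_m))=o(2^N)$.

Consider a rigid $k$-face of $\Kc'_m$. Its base has dimension at most $k=\dim\Bc-1$. By Lemma~\ref{lem:list}, the base is $[\sigma,\tau]$, where $\sigma$ and $\tau$ are not both full.

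\smallskip
\textbf{Case 1:} $\sigma$ is given by $x_a=x_b$, and $\tau$ is full. There are no free elements, and the face is isomorphic to the part of $\Oc(Q)$ where $x_d\le x_e$, or to the part where $x_d\ge x_e$. This is a $0/1$-polytope properly contained in $\Oc(Q)$, so it has fewer vertices than $T$.

\smallskip
\textbf{Case 2:} $\sigma$ is full, and $\tau$ is given by $x_d=x_e$. Again there are no free elements. The conditions on $x_a$ reduce to $x_{b'}\le x_a\le x_b$ or to $x_b\le x_a\le x_d$. So the face is isomorphic to $\Fc_{b'b}$ or to $\Fc_{bd}$.

\smallskip
\textbf{Case 3:} $\sigma$ is given by $x_a=x_b$, and $\tau$ by $x_d=x_e$. The base has dimension $k-1$, so there is exactly one free element $z$, say in $Z_{uv}$. Replacing $a$ by $b$, if it occurs, turns $(u,v)$ into a pair $(\bar u,\bar v)\in E(Q)$. With the coordinate $s=x_u+y_z$, the face is isomorphic to $\Fc_{\bar u\bar v}$.

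\smallskip
By Lemma~\ref{lem:fold}, the faces in Cases 2 and 3 do not have type $T$ either. Hence $r_T(\Kc'_m)=0$.

\medskip
(b) Let $\Oc(Q)$ have type $T$. As $T$ is not a cube, there are elements $b<d$ in $Q$. Add an element $a$ that is incomparable to $b$ and has the same relations as $b$ to all other elements. Then add an element $e$ that duplicates $d$ in the same way. The resulting poset $R$ satisfies Setup~\ref{setup:R}, and $\dim\Bc=k+2$.

The cells $x_a=x_b$ and $x_d=x_e$ intersect in a copy of $\Oc(Q)$. Hence $f_T(\Cc(P_m))\ge(1-o(1))\,2^N$. On the other hand, by Lemma~\ref{lem:list}, every face of $\Kc$ lying over $\Bc$ has dimension at least $k+1$. So $r_T(\Kc_m)=0$, and $f_T(\Oc(P_m))=o(2^N)$.
\end{proof}

\section{Conclusions}

Every product of simplices is an order polytope, and by Theorem~\ref{thm:KW} there are no other simple order polytopes. Theorems~\ref{thm:injection} and~\ref{thm:failure} therefore decide the comparison for every combinatorial type.

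\begin{theorem}\label{thm:main}
For every polytope $T$, taken up to combinatorial equivalence, exactly one of the following holds.
\begin{enumerate}[(1)]
\item $T$ is a cube, and $f_T(\Oc(P))=f_T(\Cc(P))$ for all posets $P$.
\item $T$ is a product of simplices but not a cube, and $f_T(\Oc(P))\le f_T(\Cc(P))$ for all posets $P$. No constant multiple of the left side bounds the right side for all $P$.
\item $T$ is an order polytope that is not simple. Neither of $f_T(\Oc(P))$ and $f_T(\Cc(P))$ is bounded, for all $P$, by a constant multiple of the other.
\item $T$ is not an order polytope, and $f_T(\Oc(P))=0$ for all posets $P$.
\end{enumerate}
\end{theorem}

There are four types of three-dimensional order polytopes. Together with Theorem~\ref{thm:equality}, we obtain the analogue of Theorem~\ref{thm:FLM} in the next dimension.

\begin{corollary}
For every poset $P$, the polytopes $\Oc(P)$ and $\Cc(P)$ have the same number of $3$-cubes. The chain polytope has at least as many tetrahedra, with equality if and only if $P$ is $\X$-free. It has at least as many triangular prisms, with equality if and only if $P$ is $(\X+\mathbf1)$-free. Depending on $P$, either polytope can have more square pyramids.
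\end{corollary}

In case (2), Proposition~\ref{prop:gap} expresses the difference exactly and shows that the posets attaining equality are closed under taking subposets. We have determined the forbidden subposets explicitly only for the types in Theorem~\ref{thm:equality}(b). The smallest type for which this remains open is $\Delta_5$.

\end{document}
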